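# Fixed holed spheres and periodic leaves for branched coverings of degree two

Claude

*Autonomous unpublished manuscript*

## Abstract

Rees identified the boundary of the rational maps in her lamination model by means of the Nonrational Lamination Map Theorem, which turns a Levy cycle into periodic leaves. We give a short proof of a version of that theorem, under five explicit hypotheses on the lamination. The proof takes place on a tree in a covering space and always produces a fixed holed sphere. The passage to parameter space is not reproved.

## Introduction

Let $\rho$ be an orientation-preserving, critically finite branched covering of $\overline{\mathbb C}$ of degree two, and let $X$ be the union of the forward orbits of its critical values. Suppose that $\rho$ preserves a lamination. The first four chapters of [R2] show that a nondegenerate Levy cycle for $\rho$ forces periodic leaves, of bounded period, which join up to form essential loops. The fifth transfers this to parameter space, giving the Admissible Boundary Theorem.

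Rees starts by finding a region of the sphere in good position relative to its own preimage. This takes a decomposition along Levy cycles and three separate constructions, one of them for torus endomorphisms. The last gives only a periodic holed sphere. Our observation is that no such region is needed. In a suitable cover, an inverse branch of $\rho$ acts on a tree, and a leaf which strays into a branch of the tree must return the way it went. The periodic leaves can then be found by counting edges and vertices.

**This falls short of a full new proof of the Admissible Boundary Theorem**, in three ways.

1. The transfer to parameter space, [R2] 5.3–5.9, is not treated.
2. The hypotheses of 1.3 are modelled on the summary of [R1] in [R2] 4.4–4.10. I have not shown that every primitive lamination satisfies them.
3. The conclusion is stronger than Rees's in one respect and weaker in two; see 1.5.

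Under those hypotheses the proof is complete, and it uses no result of [R2].

Several ideas are borrowed. Covering a graph by unstable manifolds, counting prongs to bound the period, and pulling back to avoid nonperiodic polygons all come from Chapters 3 and 4 of [R2]. Lifting the inverse of a branched covering goes back to Thurston. Lemma 2.1 imitates the construction of Hubbard trees [D-H], and the paths in our theorem are Nielsen paths in the sense of [B-H]. For later work on decomposing obstructed maps, see [S-Y] and [B-D]. For ray connections in matings, studied with Markov partitions, see [So]. I know of no other proof of Rees's theorem.

*Chapter 1* gives the hypotheses and the statement. *Chapter 2* constructs the tree. *Chapter 3* finds the periodic leaves and joins them up. *Chapter 4* completes the proof.

## Chapter 1. The Periodic Leaf Theorem

### 1.1. Fixed holed spheres

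A *fixed holed sphere* is a compact connected subsurface $P\subset\overline{\mathbb C}\setminus X$, with $k\ge2$ boundary components, having the following properties.

- Each complementary disc contains at least two points of $X$.
- Some component $P'$ of $\rho^{-1}P$ is mapped homeomorphically onto $P$, and is isotopic to $P$ in $\overline{\mathbb C}\setminus X$.
- The homeomorphism $\chi:P\to P$, given by the inverse branch followed by the isotopy, permutes the boundary components cyclically.

We quote one result, due to Rees and Tan Lei ([R1] 1.6, [TL]).

*If $\rho$ has a nondegenerate Levy cycle and no degenerate one, then it has a fixed holed sphere.*

There are no degenerate Levy cycles if each critical orbit contains a periodic critical point.

**Every periodic critical point has period at least $k$.** Since $P$ lifts homeomorphically, both critical values lie in one complementary disc $D_1$. Number the discs $D_i$ cyclically, and let $D_i'$ be the corresponding discs for $P'$, so that $\rho(\partial D_i')=\partial D_{i+1}$. Then $\rho D_i'=D_{i+1}$ for $0<i<k$, and $D_0'$ contains both critical points. So a periodic critical point and its next $k-1$ images lie in distinct discs.

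**If $k$ is least possible, then $\chi$ is irreducible.** Otherwise $\chi$ preserves a system of disjoint curves, and fixes a vertex or an edge of the dual tree. This gives an invariant subsurface or annulus. Each of its complementary discs contains boundary components of $P$, so these discs are permuted cyclically. There are fewer than $k$ of them, a contradiction.

### 1.2. Laminations

Let $K\subset S^1$ be a Cantor set, and give $\Omega=\overline{\mathbb C}\setminus K$ its Poincaré metric. The two components of $\overline{\mathbb C}\setminus S^1$, called *hemispheres*, are convex. Let $L$ be a geodesic lamination on $\Omega$ with no leaf contained in $S^1$. We shall use the following fact, which is seen by lifting to the hyperbolic plane.

$(*)$ *Two transverse geodesic arcs in a simply connected subset of $\Omega$ meet at most once.*

A *segment* is the closure of a component of $\ell\setminus S^1$, for a leaf $\ell$. A *gap* is a component of $\Omega\setminus\bigcup L$. The circle cuts each gap into open *polygons*, separated by open *intervals*. The *sides* of a polygon are the segments in its boundary, and its *corners* are the components of its boundary in $S^1$. A set is *behind* a side if it lies in the part of the hemisphere which that side cuts off from the polygon.

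A *polygonal set* consists of finitely many polygons and the intervals lying between two of them. Its components are its *faces*.

### 1.3. Hypotheses

A gap is *neutral* if it is periodic and disjoint from $X$.

**H1.** We have $\rho^{-1}K=K$ and $\rho^{-1}(\bigcup L)=\bigcup L$. The preimage of a segment is a finite union of segments, and $X$ lies in the gaps.

**H2.** Every polygon lies in a polygonal set $Q$ with $\rho Q\subset Q$ and $\rho^{-1}(S^1\setminus Q)\subset S^1$.

**H3.** A gap which meets $X$ is simply connected and contains just one point of $X$. If it is periodic, all its points are attracted to the cycle of that point.

**H4.** Each polygon of a neutral gap has finitely many sides, and at least two. Those with more than two, called *branched*, are finite in number. If $G'$ and $G=\rho G'$ are neutral, then $G'\cap\rho^{-1}S^1\subset S^1$, and preimages in $G'$ are as follows.

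- A two-sided polygon pulls back to a *string* of two-sided polygons, joined corner to corner.
- A branched polygon pulls back to a branched polygon with the same number of sides, prolonged at its corners by strings, possibly empty.

**H5.** Each side of a branched polygon is a side of a polygon in a non-neutral gap, or a limit of such sides. Some non-neutral gap meets $S^1$.

Hypotheses H1, H2 and H4 correspond to [R2] 4.4, 4.6 and 4.8, except that H2 omits the short exceptional intervals $I_i$ allowed there. Hypotheses H3 and H5 are additional. In particular, H3 excludes minor gaps which are not simply connected.

### 1.4. The Periodic Leaf Theorem

*Assume H1–H5. Let $P$ be a fixed holed sphere with the least possible number $k$ of boundary components. Then a component $\partial_0$ of $\partial P$ is freely homotopic in $\overline{\mathbb C}\setminus X$ to a loop $\gamma_0=\eta_1\cdots\eta_N$ with the following properties.*

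*a) Each $\eta_j$ has endpoints fixed by $\rho^k$, and has the form $a_jb_ja_j'$. Here $b_j$ is an arc of $S^1$, while $a_j$ and $a_j'$ are arcs of leaves which $\rho^k$ maps into themselves, preserving direction. Any of these arcs may be a point.*

*b) The loop $\gamma_0$ has successive degree one lifts $\gamma_1,\gamma_2,\dots$ under $\rho$, with $\gamma_n$ homotopic to $\chi^n\partial_0$. In these loops, the lifts of each $b_j$ lie in $S^1$.*

*c) The lift of $\eta_j$ in $\gamma_k$ has the same endpoints as $\eta_j$ and contains $a_j$ and $a_j'$. It is homotopic to $\eta_j$ in $\overline{\mathbb C}\setminus X$, by a homotopy constant on these two arcs.*

*d) There are finite unions of segments $A_0\subset A_1\subset\rho^{-1}A_0$, and finite unions of $S^1$-arcs $B_0$ and $B_1\subset\rho^{-1}B_0$, such that $A_i\cup B_i$ is connected and contains $\gamma_i,\dots,\gamma_{i+k-1}$, for $i=0,1$. Each component of $A_0$ contains a segment which $\rho^k$ maps into itself, preserving direction.*

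### 1.5. Comparison with [R2] 4.1

Rees's theorem allows a cycle of $m>1$ holed spheres. Here $m=1$ always.

On the other hand, she asserts that the set $A_0\cup B_0$ is itself homotopic to a holed sphere. We obtain it as the image of a connected graph, homotopic into $P$ and carrying all its boundary loops, and we state the homotopy loop by loop. She also asserts that all preimages of $B_0$ lie in $S^1$ and shrink. We control only the preimages which follow $P$, and say nothing about diameters.

## Chapter 2. The tree

### 2.1. Choosing the polygons

Since $\rho$ is open, the polygonal set spanned by two sets as in H2 is again as in H2. So, using H5, we can choose such a set $Q$ containing:

- the set $X$, and all branched polygons;
- an interval of a non-neutral gap;
- behind each side of each branched polygon $N$, a polygon of a non-neutral gap which no other branched polygon separates from $N$.

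A polygon outside $Q$ is a *fork* if polygons of $Q$ lie behind at least three of its sides. There are finitely many forks, and adding them to $Q$ creates no new ones.

**Lemma.** *If $C$ is a fork, then $\rho C$ lies in $Q$ or in a fork.*

*Proof.* By H2, $\rho C$ misses $S^1\setminus Q$. So it lies either in $Q$ or in a polygon $C'$ outside $Q$. In the second case, let $W$ be the component containing $C'$ of its hemisphere minus $\overline Q$. As $\overline W$ contains no critical value, it has a homeomorphic lift $\overline{W_1}\supset C$, and this misses $Q$.

Draw three geodesic arcs from $C$, through different sides, to polygons of $Q$ in the same hemisphere. Each leaves $\overline{W_1}$. It cannot leave through the lift of $\overline W\cap S^1$, which lies in $S^1$. So it leaves through the lift of a side of a polygon of $Q$.

The three sides of $C$ lie in lifts of sides of $C'$. These are distinct, by $(*)$ applied to geodesic arcs joining them inside $C$. By $(*)$ again, each of our three arcs crosses its lifted side only once before leaving $\overline{W_1}$. Hence polygons of $Q$ lie behind three sides of $C'$. ∎

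We add the forks to $Q$. Each component of a hemisphere minus $\overline Q$ is now bounded by one or two sides of polygons of $Q$, since three such sides would be separated from each other by a fork.

### 2.2. The inverse branch

Let $\pi:\Sigma\to\overline{\mathbb C}\setminus X$ be the cover corresponding to $H=\pi_1(P)$. Since $P$ lifts to $P'$, the map $\pi$ lifts through $\rho$. Since $P'$ is isotopic to $P$, the result lifts through $\pi$. We obtain an orientation-preserving local homeomorphism
$$F:\Sigma\to\Sigma,\qquad \rho\circ\pi\circ F=\pi,$$
whose restriction to $P\subset\Sigma$ is homotopic to $\chi$.

A component $\widetilde G$ of the preimage under $\pi$ of a gap is *persistent* if $F^n\widetilde G$ lies over a neutral gap for every $n\ge0$. A *hole* is a component of $\pi^{-1}Q$ which does not lie in a persistent gap. A *star* is a lift of a branched polygon which does lie in a persistent gap. Let $\Sigma^\circ$ be the complement of the holes.

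If $Fx$ lies in a hole, then $\pi x\in\rho Q\subset Q$, and the gap of $x$ is not persistent. So
$$F\Sigma^\circ\subset\Sigma^\circ .$$

A *post* is a component of $\Sigma^\circ\cap\pi^{-1}S^1$. Posts are compact arcs or points, because $Q$ contains an interval of a non-neutral gap. By H2 and H4, $F$ maps each post into a post. By H4, the image of a star is a star prolonged by strings, and only points of stars map into stars.

### 2.3. Lemma

*There is a map $\iota:P\to\Sigma^\circ$, homotopic in $\Sigma$ to the inclusion, such that $F\iota$ and $\iota\chi$ are homotopic in $\Sigma^\circ$.*

*Proof.* By H3, each face meeting $X$ is a disc containing one point of $X$. Its boundary is locally connected, so we can push radially off these faces. Their union is forward invariant. Hence there is a map $\iota_0$ homotopic to the inclusion, and a homotopy from $F\iota_0$ to $\iota_0\chi$ whose compact image $Y$ avoids the lifts of these faces.

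It suffices to find $n$ with $F^nY\subset\Sigma^\circ$, for then $\iota=F^n\iota_0\chi^{-n}$ will do. Suppose there is none. As $Y$ meets only finitely many holes, one of them, $U$, has $F^nU$ meeting a hole for all $n$.

Now $\rho$ maps the finitely many faces into one another. So, for each $i$, the set $\pi F^iU$ meets a periodic face. In particular the face $\pi U$ is periodic. It misses $X$, so by H3 its gap is neutral. Therefore each $F^iU$ lies over a gap of the same neutral cycle. Thus $U$ lies in a persistent gap, a contradiction. ∎

### 2.4. Bands and the tree

Cut $\Sigma^\circ$ along the posts and remove the stars. By 2.1, each remaining piece is bounded by one or two sides belonging to holes or stars. Indeed, the only other lifted polygons of $Q$ are two-sided, and restoring these preserves that property.

The closure of a piece with one such side is a *pocket*. The closure of a piece with two is a *band*. It is a rectangle with two *ends* in posts, and is allowed to reduce to a single segment. By the choice of $Q$, behind each side of a star there is a band whose far side belongs to a hole.

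Define a locally finite graph as follows.

- Its vertices are the posts and the stars.
- Each band between two holes gives an edge joining the posts at its ends.
- Each corner of a star gives an edge, called a *leg*, joining the star to the post at that corner.

This graph has the homotopy type of $\Sigma^\circ$. For pockets collapse into posts, and a star together with its bands is a disc attached along one arc for each corner.

Take the universal cover of the component of $\Sigma^\circ$ containing $\iota P$, and let $T$ be the corresponding tree. The group $H$ acts freely on $T$, by means of $\iota$. By 2.3, each lift of $\chi^n$, inducing an automorphism $\phi$ of $H$, determines a lift $\Phi$ of $F^n$ with
$$\Phi\circ g=\phi(g)\circ\Phi\qquad(g\in H).$$
It acts on the vertices of $T$, taking posts to posts and stars to stars.

An arc of a leaf with endpoints in posts determines an edge path in $T$. A segment joining the ends of a band runs along one edge, or along two legs if the band is beside a star. All other segments stay at a post.

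For an oriented edge $e$, let $L(e)$ be the set of segments running along $e$, ordered from left to right. This is a nonempty complete ordered set, since $L$ is closed. For a leg it consists of the segments crossing the two bands at that corner.

We say that $e=[x,y]$ *covers* an oriented edge $e'$ under $\Phi$ if the geodesic from $\Phi x$ to $\Phi y$ traverses $e'$ in the positive direction.

### 2.5. The Covering Lemma

*Let $\Phi$ be a lift of an iterate of $F$.*

*a) The images of all segments joining the ends of a given band determine the same edge path.*

*b) If $e$ covers $e'$, there is an increasing map $\lambda\mapsto\lambda'$ from $L(e)$ to $L(e')$ with $\lambda'\subset\Phi\lambda$, directions agreeing.*

*Proof.* Let $R$ be a band. It projects injectively to the sphere, hence so does $\Phi R$. The ends of $\Phi R$ lie in posts, and its interior misses the lift of $K$. It misses all holes and stars, by 2.2.

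For each band $R'$, choose a geodesic arc $\tau$ crossing it, with endpoints inside the holes or stars on either side. This arc misses the posts. It meets precisely the segments joining the ends of $R'$, once each.

A component of $\tau\cap\Phi R$ therefore has its endpoints on the two sides of $\Phi R$. By $(*)$, it runs from one side to the other, meeting the image of each segment across $R$ exactly once. So all these images cross the same bands, in the same order and directions. Each crossing preserves the order from left to right, because $\Phi$ preserves orientation. This proves a). It also proves b) when $e$ is not a leg, since an edge path in a tree traverses every edge of the geodesic between its endpoints.

Now let $e$ join a post $u$ to a star $c$. Consider the two sides of $c$ at this corner. Their images run from $\Phi u$ along the two sides of a string, and then along two adjacent sides of the star $\Phi c$. The two sides of each polygon in the string cross the same band, or both stay at a post. So both images begin with the same edge path from $\Phi u$ to $\Phi c$. By a), the images of all members of $L(e)$ begin with this path, those from the left band remaining on the left. This gives b). ∎

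## Chapter 3. Dynamics on the tree

### 3.1. Sources and threads

Fix a lift $\Phi$ of $F^k$. A vertex $x$ *points into* the first edge of $[x,\Phi x]$, or into no edge if $\Phi x=x$. An edge is a *source* if neither endpoint points into it. A path with $n$ edges has only $n-1$ interior vertices, which gives the following.

$(**)$ *If neither endpoint of a nontrivial geodesic path points into the path, then it contains a source.*

A source covers itself. An increasing self-map of a complete ordered set has a fixed point. So, by 2.5, a source $e$ has a segment $\lambda\in L(e)$ with $\lambda\subset\Phi\lambda$, directions agreeing.

Call any segment with this property, running along some edge, *invariant*. Call the increasing arcs $\Phi^n\lambda$, for $n\ge0$, its *threads*.

If a thread $a$ visits a vertex $x$, then $\Phi a$ visits both $x$ and $\Phi x$. This is clear for posts. For stars it follows from 2.5 a), applied to a band and the side of the star which bounds it.

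Two invariant segments are *adjacent* if they have threads meeting a common post.

### 3.2. The Connection Lemma

*Any two invariant segments are joined by a finite sequence of invariant segments, each adjacent to the next.*

*Proof.* Take the geodesic in $T$ between posts met by the two segments. We claim that each of its edges is traversed by a thread.

If not, take a maximal subpath of untraversed edges. Its endpoints are visited by threads. A visited vertex cannot point into an untraversed edge, by 3.1. So the subpath contains a source, by $(**)$. But a source is traversed by an invariant segment, a contradiction.

It remains to connect the threads $a$ and $a'$ through consecutive edges. If the common vertex is a post, there is nothing to do. Let it be a star $c$.

If $\Phi c\ne c$, both $\Phi a$ and $\Phi a'$ visit $c$ and $\Phi c$. So both meet the first post on $[c,\Phi c]$.

If $\Phi c=c$, then $\Phi$ acts on the cyclically ordered sides of $c$ by a rotation. If the rotation is trivial, the sides are invariant segments, and they connect all the corners.

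Otherwise, consider the set of bands beside $c$ which $\Phi^na$ crosses. It is a cyclic interval, because a path which leaves through a corner must return through the same corner. It increases with $n$, so for large $n$ it is invariant under the rotation. Hence it consists of all the bands. Then $\Phi^na$ meets every post adjacent to $c$, and one of these is met by $a'$. ∎

### 3.3. Proposition

*Let $\gamma\in H$ represent $\partial_0$. Some lift $\Phi$ of $F^k$ commutes with $\gamma$ and has an invariant segment.*

*Proof.* If $k\ge3$, then $\chi$ is irreducible by 1.1. By the Nielsen–Thurston classification [F-L-P], it is isotopic to a periodic or a pseudo-Anosov homeomorphism. So there are three cases.

*Case 1: $k=2$.* Choose a lift $\Psi$ of $F$ with $\Psi\gamma=\gamma^{-1}\Psi$, and put $\Phi=\Psi^2$. Let $x_i$, for $i\in\mathbb Z$, be the vertices of the axis of $\gamma$, with $\gamma x_i=x_{i+M}$. Let $x_{h(i)}$ be the vertex of the axis nearest to $\Psi x_i$. Then $h(i+M)=h(i)-M$.

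Hence either $h$ has a fixed point, or there is $i$ with $h(i)\ge i+1$ and $h(i+1)\le i$. In the latter case, the edge $e=[x_i,x_{i+1}]$ and its reverse cover each other under $\Psi$.

In the former case, $h^2$ fixes two integers differing by $M$. Between them there is $i$ with $h^2(i)\le i$ and $h^2(i+1)\ge i+1$. Then $e=[x_i,x_{i+1}]$ covers an edge which in turn covers $e$.

Either way, composing two maps from 2.5 gives an increasing self-map of $L(e)$. A fixed point of it is an invariant segment.

*Case 2: $k\ge3$ and $\chi$ is periodic.* Then $\chi$ is conjugate to a rotation of the sphere, with an orbit of $k$ holes. So $\chi^k$ is the identity, and we can choose $\Phi$ commuting with all of $H$.

The quotient by $H$ of its minimal invariant subtree is a finite graph of Euler characteristic $2-k<0$. It has more edges than vertices. Each vertex points into at most one edge, and does so equivariantly. So there is a source.

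*Case 3: $\chi$ is pseudo-Anosov.* All boundary components have the same number $p$ of unstable prongs, and interior singularities have at least three. The Euler–Poincaré formula gives $k(2-p)\ge4$, so $p=1$.

Thus $\chi^k$ preserves the unique unstable half-leaf leaving $\partial_0$, and multiplies length along it by some $\mu>1$. This half-leaf lifts to a quasi-geodesic ray $t\mapsto y_t$ in the universal cover $\widetilde P$, whose end is not fixed by $\gamma$. (These are standard properties of pseudo-Anosov foliations; see [F-L-P].) Choose the lift of $\chi^k$ which sends $y_t$ to $y_{\mu t}$. It commutes with $\gamma$. Let $\Phi$ be the corresponding lift of $F^k$.

The map $\iota$ gives an equivariant quasi-isometric embedding $q:\widetilde P\to T$. The points $q(y_t)$ stay at bounded distance from a geodesic ray in $T$, with end $\xi\ne\gamma\xi$. Let $x$ be a vertex of this ray near $q(y_t)$. By equivariance and compactness of $P$, the vertex $\Phi x$ is at uniformly bounded distance from $q(y_{\mu t})$.

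So, for large $t$, the vertex $x$ points towards $\xi$, and $\gamma x$ points towards $\gamma\xi$. They lie far out on the line from $\xi$ to $\gamma\xi$, and point away from each other. By $(**)$ there is a source between them. ∎

## Chapter 4. Proof of the Periodic Leaf Theorem

### 4.1. The loop

Take $\Phi$ and an invariant segment $\lambda_0$ from 3.3. Then $\gamma\lambda_0$ is invariant too. By 3.2 there are invariant segments
$$\lambda_0,\ \lambda_1,\ \dots,\ \lambda_N=\gamma\lambda_0,$$
each adjacent to the next. Each $\lambda_j$ contains a fixed point $z_j$ of $\Phi$, and we may take $z_N=\gamma z_0$.

Join $z_{j-1}$ to $z_j$ by following a thread of $\lambda_{j-1}$ to a common post, then an arc of that post, and then a thread of $\lambda_j$. Let $\eta_j$ be the projection of this path to the sphere. The loop $\gamma_0=\eta_1\cdots\eta_N$ represents $\gamma$.

On the union of the threads of $\lambda_j$, the map $\Phi$ preserves direction and moves no point outside the interior of $\lambda_j$ towards $z_j$. So each leaf arc just used is contained in its own image under $\Phi$. This gives a).

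Let $\gamma_n$ be obtained by applying $F^n$ in $\Sigma$ and then projecting. Since $F$ maps posts into posts, b) follows from 2.3.

The path from $z_{j-1}$ to $z_j$ and its image under $\Phi$ share their initial and final leaf arcs. The remaining parts have the same endpoints in a simply connected space, so they are homotopic. This gives c).

### 4.2. The sets $A_0$ and $B_0$

Project the threads and post arcs used in 4.1 to $\Sigma^\circ$, and take their images under $F^i$ for $0\le i<k$. These contain $k$ loops, homotopic in $\Sigma^\circ$ to the boundary loops of $\iota P$.

Regard the loops as 1-cycles in the graph of 2.4. Their sum is zero. No nonempty proper subsum is zero, since that is already so in $H_1(\Sigma)$. Hence they cannot be divided into two families having no edge in common. Every edge has a post as an endpoint, so finitely many further arcs of posts make the union connected.

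Let $A_0$ and $B_0$ be the projections to the sphere of the threads and of the post arcs in this union. Let $A_1$ and $B_1$ be the projections of their images under $F$. Each thread lies in its image under $F^k$, so $A_0\subset A_1$.

Finally, consider the projection of the image of one of the threads under $F^i$. The map $\rho^k$ sends it into itself, preserving direction and taking segments into segments. An increasing self-map of a finite ordered set has a fixed element, so one segment is mapped into itself. This proves d), and completes the proof of the theorem. ∎

### 4.3. Corollary

*Assume H1–H5, and suppose that each critical orbit contains a periodic critical point. Then $\rho$ fails to be equivalent to a rational map if and only if there is an essential nonperipheral loop in $\overline{\mathbb C}\setminus X$ satisfying 1.4 a) and c), with $k$ at most the least period of a periodic critical point.*

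*Proof.* If $\rho$ is not equivalent to a rational map, it has a Levy cycle, by the degree two form of Thurston's theorem ([R1] 1.6). This cycle is nondegenerate, so 1.1 and 1.4 apply.

Conversely, suppose that such a loop exists and that $\rho$ is equivalent to a rational map $f$. The corresponding closed geodesic in $\overline{\mathbb C}\setminus X(f)$ has a degree one lift under $f^k$ in its own homotopy class. By the Schwarz lemma the lift is strictly shorter, which is impossible. ∎

### 4.4. Remark

In [R2] 5.9, the Admissible Boundary Theorem is obtained by moving the critical value up to one of these periodic leaves. The argument ends with an induction on the period, needed because the holed sphere may fail to be fixed. The theorem above shows that this difficulty does not arise under H1–H5. A full new proof along these lines would still have to remove the restrictions noted in 1.3 and 1.5, and to carry out the change of parameter.

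## References

[B-D] Bartholdi, L. and Dudko, D.: Algorithmic aspects of branched coverings IV/V. Expanding maps. arXiv:1610.02434.

[B-H] Bestvina, M. and Handel, M.: Train tracks and automorphisms of free groups. *Ann. of Math.* 135 (1992), 1–51.

[D-H] Douady, A. and Hubbard, J. H.: Étude dynamique des polynômes complexes, I and II. Publications Mathématiques d'Orsay, 1984–85.

[F-L-P] Fathi, A., Laudenbach, F. and Poénaru, V.: Travaux de Thurston sur les surfaces. *Astérisque* 66–67 (1979).

[R1] Rees, M.: A partial description of parameter space of rational maps of degree two: Part I. *Acta Math.* 168 (1992), 11–87.

[R2] Rees, M.: A partial description of the parameter space of rational maps of degree two: Part 2. arXiv:math/9201279. Section numbers refer to this version.

[S-Y] Selinger, N. and Yampolsky, M.: Constructive geometrization of Thurston maps and decidability of Thurston equivalence. arXiv:1310.1492.

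[So] Sodré, E. V.: Quadratic Hubbard trees, automata, and ray connections. arXiv:2611.04190.

[TL] Tan Lei: Matings of quadratic polynomials. *Ergodic Theory Dynam. Systems* 12 (1992), 589–620.
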